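\documentclass[12pt,a4paper,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\Z}{\mathbb{Z}}

\title{A short proof of the chemical distance bound\\ in critical percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For critical bond percolation on $\Z^2$, Damron, Hanson and Sosoe proved that the shortest open circuit in an annulus of size $n$ has expected length $o(n^2\pi_3(n))$, and so is much shorter on average than the innermost circuit. We give a short proof of their theorem. We condition on the innermost circuit, resample the edges on and inside it, and take as detours the outer parts of short circuits in the resampled configuration. Only first moments are estimated. A brief induction then improves the bound to $Cn^{2-\delta}\pi_3(n)$, both for circuits and for crossings of a box, which recovers a later theorem of the same authors.
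\end{abstract}

\section{Introduction}

This paper gives a new proof of an upper bound on the chemical distance, that is, the graph distance along open edges, in critical bond percolation on $\Z^2$.

Above the critical point, chemical and Euclidean distances are comparable \cite{AP}. At the critical point in the plane they are not. M.~Aizenman and A.~Burchard \cite{AB} showed that, with high probability, every open crossing of a box of side $n$ has at least $n^{1+\epsilon}$ edges, for some $\epsilon>0$. An upper bound comes from the lowest crossing. Its edges are three-arm points, and G.~J.~Morrow and Y.~Zhang \cite{MZ} deduced that its expected length is of order $n^2\pi_3(n)$, where $\pi_3(n)$ is the three-arm probability.

H.~Kesten and Zhang \cite{KZ} asked whether the shortest crossing is negligible compared with the lowest one. M.~Damron, J.~Hanson and P.~Sosoe \cite{DHS1} showed that it is. Their main theorem concerns the length $S_n$ of the shortest open circuit around the annulus $[-3n,3n]^2\setminus[-n,n]^2$, with $S_n=0$ if there is none.

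\begin{thm*}[Damron, Hanson and Sosoe]
$\EE S_n=o(n^2\pi_3(n))$ as $n\to\infty$.
\end{thm*}

We prove this from the Russo--Seymour--Welsh (RSW) theorem, the Harris inequality, quasimultiplicativity of $\pi_3$, and the Aizenman--Burchard lower bound. All four are also used in \cite{DHS1}, and no result of that paper is assumed here.

\subsection{Related results in the literature}

In \cite{DHS2}, Damron, Hanson and Sosoe improved their estimate by a factor $n^{-\delta}$. Their method has been carried over to the radial distance \cite{SR} and to the random-cluster model \cite{Reeves}. On the triangular lattice, \DJ ankovi\'c, Markering, Miller and Yuan \cite{DMMY} recently proved that the chemical distance has a scaling limit and an exponent. They do not determine the exponent, and they refer to \cite{DHS2} for the fact that it is less than $4/3$.

The proofs in \cite{DHS1,DHS2} construct a detour around an edge $e$ under the law conditioned on $e$ belonging to the extremal path. Five-arm points attach the detour to the path, and closed shields keep different detours apart. A second moment estimate shows that the bypassed piece is long, and a decoupling inequality compares different scales under the three-arm conditioning. Our proof needs none of these steps.

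We do keep several ideas from those papers. The plan of shortening the innermost circuit by detours on many scales comes from \cite{DHS1}. So does the observation that a path in a thin region is short, together with the growth estimate \eqref{eq:growth} behind it. The idea of feeding the improved bound back into the detours, used in Section~\ref{sec:power}, comes from \cite{DHS2}. Conditioning on an extremal path and using RSW circuits in the unexplored region is a classical device; see for example \cite{K80}. What we add is the use of this device for circuits of \emph{prescribed length}, and a way of counting detours that never compares them with what they replace.

\subsection{Outline of the proof}

Write $\lambda(n)=n^2\pi_3(n)$ and let $\gamma_n$ be the innermost circuit. There are three steps.

\begin{enumerate}
\item \emph{Short circuits exist.} Since $\lambda$ grows faster than linearly, a ring of small circuits is shorter than one large innermost circuit. By the Harris inequality, an annulus of size $m$ therefore contains an open circuit of length at most $\epsilon\lambda(m)$ with probability at least some $p=p(\epsilon)>0$.

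\item \emph{They give detours.} Condition on $\gamma_n$ and resample all edges on and inside it. The result is an unconditioned percolation configuration. If it has a short circuit around a point of $\gamma_n$, then the part of that circuit outside $\gamma_n$ is open in the original configuration, and it bypasses the point.

\item \emph{The cost is a weighted average.} Take nested grids of squares, with sides $m_1<\dots<m_J$, and bypass each point of $\gamma_n$ on the largest scale available. A square of side $m_j$ is then used with probability $p(1-p)^{J-j}$, at a cost of at most $\epsilon\lambda(m_j)$. On average $\gamma_n$ visits at most $C\lambda(n)/\lambda(m_j)$ such squares. Apart from a boundary term, this gives
\[
\EE S_n\le C\epsilon\lambda(n)\sum_{j=1}^Jp(1-p)^{J-j}+C(1-p)^J\lambda(n).
\]
The sum is at most $1$, however small $p$ may be.
\end{enumerate}

Conditioning on the extremal path is avoided in \cite{DHS1,DHS2}. The reason, explained in \cite{DHS2}, is that arm estimates do not control the length of a detour next to a given rough curve. In step~2 this problem does not arise. The length of the whole circuit is bounded without reference to $\gamma_n$, and discarding part of it only makes it shorter.

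\section{Notation and results}\label{sec:notation}

Under $\PP$, the edges of $\Z^2$ are open independently with probability $1/2$. The dual edge $e^*$ is closed when $e$ is closed. Paths and circuits are vertex self-avoiding, and we regard them as curves in the plane. Distances are measured in the sup norm $\|\cdot\|$. The constants $c,C>0$ may change from line to line. They depend on no parameter unless we say so.

For an integer $m\ge1$, an \emph{$m$-square} is a set $Q=x+[-m/2,m/2)^2$ with center $x\in m\Z^2$. A path \emph{visits} $Q$ if it has a vertex in $Q$. A vertex $v\in Q$ satisfies $\|v-x\|\le m-1$, so the edges at $v$ and their duals lie in $x+[-m,m]^2$.

\subsection{Circuits in annuli}

Let $B(n)=[-n,n]^2\cap\Z^2$ and $A(n)=B(3n)\setminus B(n)$. Let $\Omega_n$ be the event that $A(n)$ contains an open circuit surrounding the origin. On $\Omega_n$, let $\gamma_n$ be the innermost such circuit, $L_n$ its number of edges, and $S_n$ the least number of edges in any such circuit. Off $\Omega_n$, put $L_n=S_n=0$. We also use the event $\Omega_n'$ that $B(2n)\setminus B(n)$ contains an open circuit surrounding the origin. Equivalently, $\gamma_n$ exists and lies in $B(2n)$.

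Let $\pi_3(n)$ be the probability that the edge $e=\{(0,0),(1,0)\}$ is joined to distance $n$ by two vertex-disjoint open paths, and that the lower endpoint of $e^*$ is joined to distance $n$ by a closed dual path. For $m<n$, let $\pi_3(m,n)$ be the probability that two vertex-disjoint open paths and a closed dual path cross the annulus $[-n,n]^2\setminus(-m,m)^2$. Set
\[
\lambda(n)=n^2\pi_3(n).
\]

\begin{thm}\label{thm:main}
$\EE S_n/\lambda(n)\to0$ as $n\to\infty$.
\end{thm}

This is the main theorem of \cite{DHS1}. Its proof occupies Sections \ref{sec:detours}--\ref{sec:prob}.

\subsection{Crossings of a box}

Let $\tilde S_n$ be the least number of edges in an open left-right crossing of $B(n)$, with $\tilde S_n=0$ if there is none. In Section~\ref{sec:power} the same argument yields the following stronger statement. For crossings, it is the bound proved in \cite{DHS2}.

\begin{thm}\label{thm:power}
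There are $\delta>0$ and $C$ such that, for all $n\ge1$,
\[
\EE S_n\le Cn^{-\delta}\lambda(n)\qquad\text{and}\qquad \EE\tilde S_n\le Cn^{-\delta}\lambda(n).
\]
\end{thm}

To pass from this to convergence in probability of the ratio of the shortest crossing to the lowest, one also needs a lower tail estimate for the length of the lowest crossing. That is a separate result of \cite{DHS1}, which we neither use nor reprove.

\subsection{Standard tools}

Besides the Harris inequality, we use the following facts. For the first three, see \cite{Grimmett,K82}.

\begin{enumerate}
\item[(F1)] \emph{Duality.} Let $G$ be a set of edges with endpoints in $A(n)$. If every infinite dual path starting at $(\frac12,\frac12)$ crosses an edge of $G$, then $G$ contains a circuit surrounding the origin.

\item[(F2)] \emph{The innermost circuit.} The event $\{\gamma_n=\gamma\}$ depends only on the edges on or inside $\gamma$. For every edge $e$ of $\gamma_n$, an endpoint of $e^*$ is joined to $[-n-\frac12,n+\frac12]^2$ by a closed dual path.

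\item[(F3)] \emph{RSW estimates.} There is $c_0\in(0,1)$ such that, for all $n\ge1$, we have $c_0\le\PP(\Omega_n')\le1-c_0$, and $B(3n)\setminus B(2n)$ contains an open circuit surrounding the origin with probability at least $c_0$.

\item[(F4)] \emph{Quasimultiplicativity} (\cite{K87}, \cite[Section 4.5]{Nolin}; for the square lattice see also \cite[Proposition 6.3]{DMT} with $q=1$). For $1\le m<n$,
\[
\pi_3(m)\,\pi_3(m,n)\le C\pi_3(n)\qquad\text{and}\qquad \pi_3(m)\le C\pi_3(2m).
\]

\item[(F5)] \emph{Roughness} (\cite[Theorem 1.3]{AB} and the covering bound displayed after it). There is $\alpha\in(0,1)$ with the following property. For each $\theta>0$ there is $c(\theta)>0$ such that, for all $1\le m\le n$, with probability at least $1-\theta$, every open path in $B(3n)$ of diameter at least $n/4$ visits at least $c(\theta)(n/m)^{1+\alpha}$ of the $m$-squares.
\end{enumerate}

\section{Short detours}\label{sec:detours}

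We first state two estimates, which are proved in Section~\ref{sec:prob}. Let $N_n(m)$ be the number of $m$-squares visited by $\gamma_n$, with $N_n(m)=0$ off $\Omega_n$.

\begin{lma}\label{lma:count}
For all integers $1\le m\le n$,
\begin{align}
\lambda(n)&\ge c\,(n/m)^{1+\alpha}\lambda(m),\label{eq:growth}\\
\EE N_n(m)&\le C\lambda(n)/\lambda(m).\label{eq:count}
\end{align}
\end{lma}

Taking $m=1$ gives $\lambda(n)\ge cn^{1+\alpha}$ and the Morrow--Zhang bound $\EE L_n\le C\lambda(n)$. Since $S_n\le L_n$, the quantity
\[
a(n)=\EE[S_n\mathbf 1_{\Omega_n'}]/\lambda(n)
\]
is bounded in $n$. For Theorem~\ref{thm:main}, this is all we need to know about it.

\begin{lma}\label{lma:thin}
There is a constant $C_1$ such that, for all integers $k\ge1$ and $M\ge4$,
\[
\PP\bigl(0<S_{Mk}\le C_1M^{-\alpha}a(k)\lambda(Mk)\bigr)\ge(c_0/2)^{8M}.
\]
\end{lma}

Fix an odd integer $M\ge7$, and put
\[
m_j=M^j,\qquad p=(c_0/2)^{8M},\qquad t_j=C_1M^{-\alpha}a(m_{j-1})\lambda(m_j).
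\]
By Lemma~\ref{lma:thin},
\begin{equation}\label{eq:p}
\PP(0<S_{m_j}\le t_j)\ge p\qquad\text{for all }j\ge1.
\end{equation}
The next proposition is the heart of the proof. It uses only \eqref{eq:p}, (F1) and the first statement of (F2).

\begin{prop}\label{prop:detours}
Let $J\ge1$ and $n\ge4m_J$, and let $R_n$ be the number of vertices of $\gamma_n$ outside $B(3n-4m_J)$. On $\Omega_n$,
\begin{equation}\label{eq:key}
\EE[S_n\mid\gamma_n]\le\sum_{j=1}^Jp(1-p)^{J-j}\,t_j\,N_n(m_j)+(1-p)^JL_n+R_n.
\end{equation}
\end{prop}

\subsection{Definition of the detours}

Fix a possible value $\gamma$ of $\gamma_n$. For the rest of this section, the configuration $\omega$ has law $\PP(\,\cdot\mid\gamma_n=\gamma)$. Call an edge \emph{exterior} if its midpoint lies strictly outside $\gamma$. Let $\omega'$ agree with $\omega$ on the exterior edges, and give all other edges new independent states, open with probability $1/2$. By (F2), \emph{$\omega'$ has the unconditioned law $\PP$.}

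For $1\le j\le J$, call the $m_j$-squares the squares of \emph{level} $j$. Because $M$ is odd, the levels are nested: each square of level $j<J$ lies in a square of level $j+1$.

Let $Q$ be a square of level $j$ with center $x$. Consider the event that $x+A(m_j)$ contains an $\omega'$-open circuit that surrounds $x$ and has at most $t_j$ edges. By \eqref{eq:p}, its probability is at least $p$. Call $Q$ \emph{good} if this event occurs and an independent coin attached to $Q$ shows heads. We choose the bias of the coin so that $Q$ is good with probability exactly $p$. For each good square $Q$, pick one such circuit $C_Q$ by a fixed rule.

Suppose $Q$ lies in a square of level $i>j$ with center $y$. Then $\|x-y\|\le m_i/2$ and $3m_j\le m_i/2$, so $x+A(m_j)$ lies in $y+B(m_i)$ and is disjoint from $y+A(m_i)$. Hence
\begin{equation}\label{eq:indep}
\text{the $J$ squares containing a given point are good independently.}
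\end{equation}

Let $V$ be the set of vertices of $\gamma$ in $B(3n-4m_J)$. \emph{Select} a square if it meets $V$, is good, and lies in no good square of a higher level. Orient $\gamma$, and let $G$ consist of
\begin{itemize}
\item the edges of $\gamma$ whose initial vertex lies in no selected square, and
\item the exterior edges of the circuits $C_Q$, for all selected $Q$.
\end{itemize}

\subsection{Properties of the detours}

\begin{lma}\label{lma:circuit}
$G$ contains an $\omega$-open circuit in $A(n)$ surrounding the origin.
\end{lma}

\begin{proof}
All edges of $G$ are $\omega$-open, since $\gamma$ is open and $\omega'=\omega$ on exterior edges. Their endpoints lie on or outside $\gamma$, hence outside $B(n)$. They also lie in $B(3n)$, because a selected square meets $V$ and its circuit stays within distance $4m_J$ of $V$.

By (F1), it remains to show that every infinite dual path from $(\frac12,\frac12)$ crosses $G$. Such a path crosses $\gamma$ for the last time at some edge $e$, and then stays outside $\gamma$. If $e\in G$, we are done. Otherwise $e$ has an endpoint in a selected square $Q$, of level $j$ and center $x$, say. Then $e$ lies in $x+[-m_j,m_j]^2$, which is strictly inside $C_Q$. The path must therefore cross an edge of $C_Q$ after it crosses $e$. This edge is exterior, so it belongs to $G$.
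\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:detours}]
By Lemma~\ref{lma:circuit}, $S_n\le\#G$. At most $N_n(m_j)$ squares of level $j$ meet $V$. By \eqref{eq:indep}, each of them is selected with probability $p(1-p)^{J-j}$, and it then contributes at most $t_j$ edges to $G$. A vertex of $V$ lies in no selected square exactly when none of the $J$ squares containing it is good, which has probability $(1-p)^J$. The remaining vertices of $\gamma$ are the initial vertices of $R_n$ edges. Adding these three contributions gives \eqref{eq:key}.
\end{proof}

\section{Estimate for $\EE S_n$}\label{sec:ES}

We now prove Theorem~\ref{thm:main}. Put
\[
b_J=M^{-\alpha}\sum_{j=1}^Jp(1-p)^{J-j}a(m_{j-1})+(1-p)^J.
\]
By \eqref{eq:count}, we have $t_j\EE N_n(m_j)\le CM^{-\alpha}a(m_{j-1})\lambda(n)$ and $\EE L_n\le C\lambda(n)$. Also $R_n\le\#\bigl(B(3n)\setminus B(3n-4m_J)\bigr)\le96\,nm_J$. Taking expectations in \eqref{eq:key}, we get
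\begin{equation}\label{eq:ES}
\EE S_n\le C_2b_J\lambda(n)+96\,nm_J\qquad\text{for }n\ge4m_J,
\end{equation}
where $C_2$ does not depend on $M$, $J$ or $n$.

The function $a$ is bounded, the weights $p(1-p)^{J-j}$ sum to at most $1$, and $n/\lambda(n)\to0$. Therefore
\[
\limsup_{n\to\infty}\frac{\EE S_n}{\lambda(n)}\le C_2b_J\le CM^{-\alpha}+C_2(1-p)^J.
\]
Let $J\to\infty$, and then $M\to\infty$. \qed

\section{Probability estimates}\label{sec:prob}

\subsection{Proof of Lemma~\ref{lma:count}}

Only the $m$-squares that meet $A(n)$ can be visited. Their centers satisfy $n-m/2\le\|x\|\le4n$. For such a square $Q$ with center $x$, let
\[
r(x)=\max\bigl\{m,\ \lfloor(\|x\|-n-1)/3\rfloor\bigr\}\le n.
\]
We claim that
\begin{equation}\label{eq:square}
\PP(\gamma_n\text{ visits }Q)\le C\,\pi_3(r(x))/\pi_3(m).
\end{equation}
This is trivial if $r(x)=m$. Otherwise, suppose an edge $e$ of $\gamma_n$ has an endpoint in $Q$. Since $\gamma_n$ surrounds $B(n)$, it has a vertex at distance more than $n$ from $x$. Following $\gamma_n$ from the two ends of $e$ thus gives two vertex-disjoint open paths to distance $r(x)$ from $x$. The closed dual path in (F2) reaches distance at least $\|x\|-n-\frac12\ge r(x)$ from $x$. All three paths start in $x+[-m,m]^2$. So the probability is at most $\pi_3(m,r(x))$, and (F4) gives \eqref{eq:square}.

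\medskip
\noindent\emph{Proof of \eqref{eq:growth}.}
If $m>n/100$, the bound follows from the second inequality in (F4). Assume $m\le n/100$. By (F3) and independence, with probability at least $c_0^2$ the event $\Omega_n'$ fails while $B(3n)\setminus B(2n)$ contains an open circuit surrounding the origin. In that case $\gamma_n$ exists and has a vertex outside $B(2n)$. Follow $\gamma_n$ from this vertex until it has moved a distance $\lceil n/4\rceil$. This gives an open path of diameter at least $n/4$, and every $m$-square it visits has $r(x)\ge n/5$.

By (F5) with $\theta=c_0^2/2$, the expected number of visited squares with $r(x)\ge n/5$ is thus at least $c(n/m)^{1+\alpha}$. By \eqref{eq:square} and (F4), it is at most
\[
C(n/m)^2\pi_3(n)/\pi_3(m)=C\lambda(n)/\lambda(m).
\]

\noindent\emph{Proof of \eqref{eq:count}.}
Inequality \eqref{eq:growth} says that $\pi_3(k)\le C(n/k)^{1-\alpha}\pi_3(n)$ for $k\le n$. For each integer $1\le i\le n/m$, at most $Cn/m$ of our squares have $im\le r(x)<(i+1)m$. Summing \eqref{eq:square},
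\begin{equation}\label{eq:sum}
\EE N_n(m)\le C\,\frac nm\,\frac{\pi_3(n)}{\pi_3(m)}\sum_{1\le i\le n/m}\Bigl(\frac n{im}\Bigr)^{1-\alpha}\le C\,\frac{\lambda(n)}{\lambda(m)},
\end{equation}
because the last sum is at most $n/(\alpha m)$. \qed

\subsection{Proof of Lemma~\ref{lma:thin}}

Let $t=2a(k)\lambda(k)/c_0$. Markov's inequality gives $\PP(\Omega_k',\,S_k>t)\le c_0/2$. So, by (F3), $\PP(0<S_k\le t)\ge c_0/2$.

Let $m=Mk$, let $\Gamma$ be the boundary of $[-2m,2m]^2$, and let $X$ be the set of the $8M$ points of $2k\Z^2$ on $\Gamma$. For $x\in X$, the event that $x+A(k)$ contains an open circuit surrounding $x$ with at most $t$ edges is increasing. By the Harris inequality, these events all occur with probability at least $(c_0/2)^{8M}$.

Suppose they do. The $8M$ circuits lie in $A(m)$, since $3k<m$. Their interiors cover $\Gamma$, since the squares $x+[-k,k]^2$ do. An infinite dual path from $(\frac12,\frac12)$ meets $\Gamma$. At that moment it is inside one of the circuits, so it must cross that circuit. By (F1), the union of the circuits contains a circuit surrounding the origin. Hence, using \eqref{eq:growth},
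\[
0<S_m\le8Mt=\frac{16}{c_0}\,a(k)\,M\lambda(k)\le C_1M^{-\alpha}a(k)\lambda(m).
\]
This proves the lemma, and completes the proof of Theorem~\ref{thm:main}. \qed

\section{Proof of Theorem~\ref{thm:power}}\label{sec:power}

\subsection{Iteration}

The event $\Omega_n'$ is determined by $\gamma_n$, and on it $R_n=0$. Integrating \eqref{eq:key} over $\Omega_n'$ therefore gives \eqref{eq:ES} without the boundary term: $a(n)\le C_2b_J$ for $n\ge4m_J$. In particular,
\begin{equation}\label{eq:rec}
a(m_{J+1})\le C_2b_J\qquad\text{for }J\ge1.
\end{equation}
Fix an odd $M\ge7$ with $M^\alpha\ge16C_2$. From here on, constants may depend on this choice. Let $\rho=1-p/2$, so that $\rho\ge1/2$ and $1-p\le\rho^2$. Let $D=\max\{2C_2,\,a(1),\,2a(M)\}$.

We show by induction that $a(m_j)\le D\rho^j$ for all $j\ge0$. This holds for $j=0$ and $j=1$. If it holds for all $j\le J$, where $J\ge1$, then
\begin{equation}\label{eq:bJ}
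b_J\le M^{-\alpha}D\rho^{J-1}\sum_{i\ge0}p\rho^i+\rho^{2J}\le(8M^{-\alpha}D+1)\rho^{J+1}\le\frac{D}{C_2}\,\rho^{J+1}.
\end{equation}
By \eqref{eq:rec}, it then holds for $j=J+1$. So \eqref{eq:bJ} is true for every $J\ge1$.

For large $n$, take $J=\lfloor\frac\alpha2\log_Mn\rfloor$ in \eqref{eq:ES}. Then $\rho^{J+1}\le n^{-\delta}$, where $\delta=\frac\alpha2\log_M(1/\rho)\in(0,\alpha/2)$. Also $nm_J\le n^{1+\alpha/2}\le Cn^{-\alpha/2}\lambda(n)$. This gives $\EE S_n\le Cn^{-\delta}\lambda(n)$, and we enlarge $C$ to cover small $n$.

\subsection{The lowest crossing}

It suffices to prove \eqref{eq:ES} for $\tilde S_n$, with the same $b_J$ and possibly a larger constant. We may assume that crossings meet the left and right sides of $B(n)$ only at their endpoints. A crossing then splits the strip $[-n,n]\times\mathbb R$ into a part above it and a part below it. Let $l_n$ be the lowest open crossing. The following standard facts replace (F1) and (F2).
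\begin{itemize}
\item A set of edges of $B(n)$ contains a left-right crossing if it is crossed by every dual path in the strip from height $-n-\frac12$ to height $n+\frac12$.
\item The event $\{l_n=l\}$ is independent of the edges above $l$. For every edge $e$ of $l_n$, an endpoint of $e^*$ is joined to height $-n-\frac12$ by a closed dual path.
\end{itemize}

For an $m$-square that meets $B(n)$, now put $r(x)=\max\{m,\,n-\|x\|\}$. If $l_n$ visits the square, there are open arms to the left and right sides and a closed arm to the bottom. So \eqref{eq:square} holds for $l_n$. Again at most $Cn/m$ squares have $im\le r(x)<(i+1)m$, so \eqref{eq:sum} gives \eqref{eq:count} for $l_n$.

In Section~\ref{sec:detours}, condition on $l_n=l$ and call an edge exterior if its midpoint is above $l$. Let $V$ be the set of vertices of $l$ in $B(n-4m_J)$. Define $\omega'$, the selected squares and $G$ as before. The circuits $C_Q$ of the selected squares lie in $B(n-1)$. A dual path from the bottom of the strip to the top crosses $l$ for the last time at some edge $e$. If $e\notin G$, then $e$ is inside one of these circuits, and the path must leave that circuit through an edge above $l$. Hence $G$ contains an open crossing.

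The expected size of $G$ is bounded as in \eqref{eq:key}, with $R_n$ now counting the vertices of $l_n$ outside $B(n-4m_J)$. This gives $\EE\tilde S_n\le Cb_J\lambda(n)+96\,nm_J$, and the choice of $J$ made above finishes the proof. \qed

\end{document}
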